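# A short proof of variance continuity for Lorenz flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bahsoun, Melbourne and Ruziboev proved that the variance in the central limit theorem for a geometric Lorenz attractor is continuous in the flow and log-Lipschitz in the observable. We give a short proof of a slightly stronger statement. Starting from the standard geometric description of the attractor, we obtain every estimate directly, using ordinary Hölder functions, Gronwall's inequality and the Arzelà–Ascoli theorem.

## 1. Introduction

Let $X_\varepsilon$, $\varepsilon\ge0$, be a continuous family of $C^2$ flows on $\mathbb R^3$. Assume that each has a geometric Lorenz attractor, with equilibrium $x_\varepsilon$ and SRB measure $\mu_\varepsilon$. The setting is that of [BMR] and is recalled in §2. It includes the classical Lorenz attractor [T, AM17]. Every Hölder function $\psi:\mathbb R^3\to\mathbb R$ satisfies the central limit theorem (CLT):
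$$
\frac1{\sqrt t}\Big(\int_0^t\psi\circ X_\varepsilon^s\,ds-t\int\psi\,d\mu_\varepsilon\Big)\ \xrightarrow{\ \rm law\ }\ \mathcal N\big(0,\sigma^2_\varepsilon(\psi)\big).
$$

**Theorem.** *Fix $\beta\in(0,1]$ and $H\ge1$. There are $\varepsilon_0,C>0$ such that the following hold for all $\psi,\psi'$ of $\beta$-Hölder norm at most $H$.*

*(a) $\sigma^2_\varepsilon(\psi)\to\sigma_0^2(\psi)$ as $\varepsilon\to0$.*

*(b) For $0\le\varepsilon\le\varepsilon_0$,*
$$
|\sigma^2_\varepsilon(\psi)-\sigma^2_\varepsilon(\psi')|\le C\delta\,(1+|\log\delta|),\qquad \delta=\int|\psi-\psi'|\,d\mu_\varepsilon .
$$

Theorem 1.1 of [BMR] consists of (a), and of (b) for $\varepsilon=0$ with $\delta+|\psi(x_0)-\psi'(x_0)|$ in place of $\delta$. It follows from the theorem above because $t(1+|\log t|)$ is increasing.

**Previous work.** The CLT is due to Holland and Melbourne [HM], and was simplified and extended in [BM, AM19]. Continuity of $\varepsilon\mapsto\mu_\varepsilon$ is due to Alves and Soufi [AS] and to Bahsoun and Ruziboev [BR].

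The only proof of variance continuity that I know is that of [BMR]. Besides the CLT and the continuity of $\mu_\varepsilon$, it uses:

- Keller's spaces of generalised bounded variation [K85], and the operator estimates of [BR] on them;
- the Keller–Liverani spectral perturbation theorem [KL];
- a theorem on decay of correlations for skew products [AGP], applied through two-dimensional $p$-variation estimates;
- conjugacies of the flows that straighten the stable foliations;
- a uniform Hölder linearisation at the equilibrium, followed by an explicit computation of the regularity of the induced observable.

**What is new.** The proof below uses none of these inputs. It rests on three observations.

1. The quotient map $T$ has $1/T'=0$ at its discontinuity, so its transfer operator acts on ordinary Hölder functions.
2. For the lazy dynamics, which stays put with probability $1/2$, a uniform spectral gap follows from compactness and uniqueness of the invariant density.
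3. The induced observable need not be Hölder, or even bounded. Crude Gronwall bounds suffice, because long flights are exponentially rare.

These lead to a uniformly convergent series (11) for the variance, from which both parts of the theorem are read off.

The proof also covers two points that the arXiv version of [BMR] passes over. Its Proposition 4.1(b) needs $T$ to be mixing, whereas only transitivity is assumed. Its Proposition 6.1 induces $\psi-\psi(x_\varepsilon)$, whereas the variance formula for suspensions requires $\psi-\int\psi\,d\mu_\varepsilon$, whose induced function is in general unbounded.

**Credit for ideas.** Bahsoun and Galatolo [BG] used the regularising effect of an infinite derivative, for tent-like maps and Sobolev spaces. Laziness is a standard device for Markov chains, and the compactness argument is in the spirit of Keller [K82]. Section 5 uses Sinai's reduction to functions constant on stable leaves and Gordin's martingale decomposition [G]. Truncating a Green–Kubo series at length $|\log\delta|$ is taken from [BMR].

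## 2. Setting

As in [BMR], a geometric Lorenz attractor is a singular hyperbolic attractor of a $C^2$ vector field with the following properties.

- It has one equilibrium, with eigenvalues $\lambda_2<\lambda_3<0<\lambda_1$ and $\lambda_1+\lambda_3>0$.
- A transverse rectangle $\Sigma$ meets the local stable manifold of the equilibrium in a curve $\Gamma$. There is a Poincaré map $F:\Sigma\setminus\Gamma\to\Sigma$, with return time $\tau$.
- A bunching condition makes the stable foliation $C^q$ for some $q\in(1,2)$.
- The quotient $T:I\to I$ of $F$ along stable leaves, where $I$ is a transversal, is transitive on $[T(0^+),T(0^-)]$.

Also as in [BMR], we use $C^2$ coordinates in which, for all $\varepsilon$,
$$
\Sigma=[-1,1]\times[-\tfrac12,\tfrac12],\qquad \Gamma=\{x=0\},\qquad I=[-\tfrac12,\tfrac12]\times\{0\}\cong[-\tfrac12,\tfrac12].
$$
All orbits considered stay in a fixed bounded region.

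**Conventions.** We take $\varepsilon$ small and usually omit it. The constants $C\ge1$, $c>0$ and $\theta\in(0,1)$ may change from line to line, but depend only on the family, $\beta$ and $H$. A constant $C_n$ may also depend on $n$.

### The standard description

We use the following standard facts, in which $\rho\in(0,1)$ and $\gamma>0$ are independent of $\varepsilon$. For (G1) and (G3) see [AP] and [AM19, §§3–4]. For (G2) see [AM17, §4] and [Bo], and for (G4) see [APPV].

**(G1) Returns.** Off $\Gamma$, the maps $F$ and $\tau$ are $C^2$ in $\xi=(x,y)$ and jointly continuous in $(\varepsilon,\xi)$. They satisfy
$$c\,(1+|\log|x||)\le\tau(\xi)\le C(1+|\log|x||).$$

**(G2) Contraction.** Let $\Sigma'\subset\Sigma$ be the union of the stable leaves through $I$. The projection $\pi:\Sigma'\to I$ along leaves is uniformly $C^q$ and depends continuously on $\varepsilon$. We have $\pi^{-1}(0)=\Gamma$ and
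$$|\pi(x,y)|\le C|x|,\qquad \pi\circ F=T\circ\pi,\qquad |F^n\xi-F^n\pi\xi|\le C\rho^n.$$

**(G3) Expansion.** The map $T$ is increasing on each side of $0$, and
$$1/(T^n)'\le C\rho^n,\qquad 1/T'(x)\le C|x|^\gamma.$$
Both bounds come from area expansion and the lower bound on $\tau$: a flight of duration $t$ expands across the stable leaves by at least $ce^{ct}$.

**(G4) Measures.** The map $T$ has a unique absolutely continuous invariant probability $h\,dx$. It is the projection of an ergodic $F$-invariant probability $\nu$ on $\Sigma'$. The SRB measure is the suspension of $\nu$:
$$
\int\psi\,d\mu=\frac1{\bar\tau}\int\Psi\,d\nu,\qquad\text{where}\quad \Psi(\xi)=\int_0^{\tau(\xi)}\psi(X^t\xi)\,dt,\quad\bar\tau=\int\tau\,d\nu .
$$
We call $\Psi$ the function *induced* by $\psi$.

### Consequences of Gronwall's inequality

The first two derivatives of $X^t$ are bounded by $Ce^{Ct}$. Since the flow is uniformly transverse to $\Sigma$, implicit differentiation and (G1) give
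$$
|D^iF(x,y)|+|D^i\tau(x,y)|\le Ce^{C\tau(x,y)}\le C|x|^{-C},\qquad i=1,2. \tag{1}
$$

Put $g=1/T'$ and $g(0)=0$. Let $0<x<x+d\le\frac12$. Since $T=\pi\circ F$ on $I$ and $g$ is bounded, (1) gives
$$|g(x+d)-g(x)|\le Cx^{-C}d^{\,q-1}.$$
By (G3), the same difference is at most $C(x+d)^\gamma$. Use the first bound if $x\ge d^{\,c}$ and the second otherwise, with $c$ small. The case $x<0$ is symmetric. Hence, for some $\alpha>0$,
$$
g\ \text{ is $\alpha$-Hölder on all of $I$, uniformly in $\varepsilon$, and }g(0)=0. \tag{2}
$$
Fix such an $\alpha\le\beta$. We write $[f]$ for the $\alpha$-Hölder constant of $f$, and
$$\|f\|=\sup|f|+[f],\qquad |f|_1=\int|f|\,dx.$$

### Two general limit theorems

Both concern a single system. They serve only to identify the variance.

**(L1) Martingale CLT** [Bi, G]. Let $T$ be ergodic and probability preserving. Let $m\in L^2$ be orthogonal to $w\circ T$ for every $w\in L^2$. Then $n^{-1/2}\sum_{j<n}m\circ T^j\to\mathcal N(0,\|m\|_2^2)$ in law.

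**(L2) Suspensions** (a special case of [MT, Theorem 1.1]). Consider the suspension flow over an ergodic system $(F,\nu)$ with a roof $\tau\ge c$ whose moments are all finite. Let $\psi$ be a bounded observable of mean zero, inducing $\Psi$. Suppose that $\Psi$ and $\tau-\bar\tau$ satisfy the CLT for $F$, the former with variance $s^2\ge0$. Then $\psi$ satisfies the CLT for the flow with variance $s^2/\bar\tau$.

## 3. The quotient map

Let $Pf(x)=\sum_{Ty=x}g(y)f(y)$ be the transfer operator of $T$. It is positive, preserves integrals, and satisfies $|Pf|_1\le|f|_1$. Let $B$ be the Banach space of $\alpha$-Hölder functions on $\mathbb R$ that vanish outside $I$.

**Lemma 1.** *$P$ preserves $B$, and $\|P^nf\|\le C\theta^n\|f\|+C|f|_1$ for all $f\in B$ and $n\ge0$.*

*Proof.* Let $\ell_n=C\rho^n$ be the bound in (G3). The map $T^n$ has at most $2^n$ open intervals of monotonicity $Z$. On $T^nZ$, let $u_Z$ be the inverse branch, and let
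$$w_Z=u_Z'=\prod_{j<n}g\circ T^j\circ u_Z.$$
Extend $u_Z$ and $w_Z$ continuously to $\mathbb R$, constant on each side of $T^nZ$. Then $u_Z$ is $\ell_n$-Lipschitz and $0\le w_Z\le\ell_n$. Each $T^j\circ u_Z$ is $C$-Lipschitz, so $\|w_Z\|\le C_n$ by (2).

An endpoint of $Z$ either lies in $\partial I$ or is sent to $0$ by some $T^j$ with $j<n$. Since $g(0)=0$, for $x\notin T^nZ$ we have $w_Z(x)=0$ unless $u_Z(x)\in\partial I$. This exception concerns only the two outermost intervals $Z$, and functions in $B$ vanish on $\partial I$. So, almost everywhere,
$$
P^nf=\sum_Zw_Z\cdot f\circ u_Z\quad(f\in B),\qquad P^n1_I\le s_n\le P^n1_I+2\ell_n,
$$
where $s_n=\sum_Zw_Z$. In particular $P$ preserves $B$.

Put $a_n=\sup_\varepsilon\|P^n1_I\|_{L^\infty}$, so that $1\le a_n<\infty$ and $\sup s_n\le Ca_n$. The formula for $P^nf$ gives
$$\|P^nf\|\le Ca_n\ell_n^\alpha[f]+C_n\sup|f|.$$
Averaging over intervals of length $t$ gives $\sup|f|\le t^\alpha[f]+t^{-1}|f|_1$. Taking $t$ small, depending on $n$, we obtain
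$$
\|P^nf\|\le Ca_n\rho^{\alpha n}\|f\|+C_n|f|_1. \tag{3}
$$

By positivity $a_{n+k}\le a_na_k$, so $a=\lim a_n^{1/n}\ge1$ exists. We claim that $a=1$. Otherwise, pick $b$ with $\max(1,a\rho^\alpha)<b<a$, and then $N$ with $Ca_N\rho^{\alpha N}\le b^N$ and $2\ell_N\le1$. The function $f=(s_N-1)^+$ lies in $B$, has norm at most $C_N$, and satisfies $P^N1_I\le f+1_I$. Iterating (3) gives $\|P^{jN}f\|=O(b^{jN})$, uniformly in $\varepsilon$. Hence
$$a_{(j+1)N}\le a_{jN}+O(b^{jN}).$$
Summing over $j$ gives $a\le b$, a contradiction.

So $a=1$, and $Ca_N\rho^{\alpha N}\le\frac12$ for some $N$. Iterating (3) with this $N$ proves the lemma. ∎

Let $Q=\frac12(1+P)$ be the lazy transfer operator.

**Lemma 2.** *For small $\varepsilon$, we have $\|Q^nf\|\le C\theta^n\|f\|$ for all $f\in B$ with $\int f=0$. Moreover $h\in B$, $\|h\|\le C$, and $h_\varepsilon\to h_0$ uniformly.*

*Proof.* We start with a compactness statement.

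> $(*)$ Let $\varepsilon_j\to0$. Let $f_j$ be a bounded sequence in $B$ with $\int f_j=\kappa$ and $|P_{\varepsilon_j}f_j-f_j|_1\to0$. Then $f_j\to\kappa h_0$ uniformly.

By Arzelà–Ascoli, it suffices to identify the uniform limit $f$ of any convergent subsequence. By (G1) and (G2), $T_\varepsilon\to T_0$ pointwise off $0$. So for continuous $\phi$,
$$
\int f\,(\phi\circ T_0-\phi)=\lim\int f_j\,(\phi\circ T_{\varepsilon_j}-\phi)=0 .
$$
Thus $P_0f=f$. Then $P_0|f|\ge|f|$, with equality because the integrals agree. So $f^+$ and $f^-$ are invariant, hence multiples of $h_0$. This proves $(*)$.

Since $Q^n=2^{-n}\sum_j\binom njP^j$, Lemma 1 and the unimodality of the binomial coefficients give
$$
\|Q^nf\|\le C\theta^n\|f\|+C|f|_1,\qquad |(P-1)Q^nf|_1\le 2^{1-n}\binom n{\lfloor n/2\rfloor}|f|_1 . \tag{4}
$$
The last coefficient tends to $0$. So $(*)$ with $\kappa=0$ shows that
$$
\eta(n,\varepsilon)=\sup\Big\{|Q_\varepsilon^nf|_1:\ f\in B,\ \|f\|\le1,\ \int f=0\Big\}\longrightarrow0\quad\text{as }(n,\varepsilon)\to(\infty,0).
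$$
If $\int f=0$, applying the first bound in (4) to $Q^nf$ gives
$$\|Q^{2n}f\|\le C\big(\theta^n+\eta(n,\varepsilon)\big)\|f\|.$$
The factor is at most $\frac12$ for one large $n$ and all small $\varepsilon$. Iteration proves the first assertion.

Now fix a probability density $f\in B$. The differences $Q^{n+1}f-Q^nf=Q^n(Qf-f)$ decay exponentially. So $Q^nf$ converges in $B$ to an invariant density, which must be $h$. Then (4) gives $\|h\|\le C$, and $(*)$ with $\kappa=1$ gives $h_\varepsilon\to h_0$. ∎

## 4. Induced functions

From now on, $\|\cdot\|_p$ is the norm of $L^p(\nu)$ and $\langle\cdot,\cdot\rangle$ is the inner product of $L^2(\nu)$. We identify a function $v$ on $I$ with $v\circ\pi$. Put
$$
r(\xi)=1+|\log|\pi\xi||,\qquad r_n=\sum_{j<n}r\circ F^j .
$$
These functions are constant on stable leaves, and $\tau\le Cr$.

**Long flights are rare.** By (2), $e^{\alpha r}\le CT'$. Since $h$ is bounded and $\int_I(T^n)'\le2^n$, the chain rule gives
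$$
\int e^{\alpha r_n}\,d\nu\le C^n\qquad(n\ge1). \tag{5}
$$
In particular, each moment of $r$ is bounded uniformly in $\varepsilon$. On $\{r_n>An\}$ we have $r_n^2\le Ce^{\alpha r_n}e^{-\alpha An/2}$. So we can fix $A$, independent of $\varepsilon$, such that
$$
\|r_n1_{\{r_n>An\}}\|_2\le Ce^{-n}\qquad(n\ge1). \tag{6}
$$

**Crude regularity.** In this section and the next, $\Psi$ is induced by an observable of $\beta$-Hölder norm at most $2H$. This includes $\Psi=\tau$. For $\xi,\xi'\in\Sigma'\setminus\Gamma$, put $R=r(\xi)+r(\xi')$. Both points are at distance at least $e^{-CR}$ from $\Gamma$. Hence
$$
|F\xi-F\xi'|+|\tau(\xi)-\tau(\xi')|\le e^{CR}|\xi-\xi'|. \tag{7}
$$
Indeed, if the points are on the same side of $\Gamma$, this follows from (1) and the mean value theorem. Otherwise $|\xi-\xi'|\ge e^{-CR}$, while the left side is at most $CR$.

Combining (7) with $|X^t\xi-X^t\xi'|\le Ce^{Ct}|\xi-\xi'|$ and $\tau\le Cr$, we get
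$$
|\Psi|\le Cr,\qquad|\Psi(\xi)-\Psi(\xi')|\le e^{CR}|\xi-\xi'|^\alpha. \tag{8}
$$

**Lemma 3.** *Let $\Phi=\Psi-\int\Psi\,d\nu$ and $k\ge0$.*

*(i) $\|\Psi\circ F^k-\Psi\circ F^k\circ\pi\|_2\le C\theta^k$.*

*(ii) There is $v_k:I\to\mathbb R$ with $\int v_k\,d\nu=0$, $\|v_k\|\le C^{k+1}$ and $\|\Phi\circ F^k-v_k\|_2\le C\theta^k$.*

*Proof.* (i) The points $F^k\xi$ and $F^k\pi\xi$ are at most $C\rho^k$ apart, and $r$ takes the same value at both. Where this value is at most $ck$, with $c$ small, the second bound in (8) makes the difference at most $C\theta^k$. The remaining set contributes at most $C\|r1_{\{r>ck\}}\|_2$, by the first bound in (8) and invariance. This is at most $C\theta^k$ by (5) with $n=1$.

(ii) Let $n=k+1$ and $E=\{x\in I:r_n(x)\le An\}$. By (7) and (8), the restriction of $\Psi\circ F^k$ to $E$ is bounded by $CAn$ and has Hölder constant at most $C^n$. Extend it to a function $v$ on $I$ with the same two bounds, by truncating McShane's extension
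$$x\mapsto\inf_{x'\in E}\big(\Psi(F^kx')+C^n|x-x'|^\alpha\big).$$
If $E$ is empty, take $v=0$. On $I\setminus E$, both $|v|$ and $|\Psi\circ F^k|$ are at most $Cr_n$. So $\|\Psi\circ F^k\circ\pi-v\|_2\le Ce^{-n}$ by (6). Now use (i) and put $v_k=v-\int v\,d\nu$. ∎

## 5. A lazy Green–Kubo formula

Let $U$ be composition with $F$, an isometry of $L^2(\nu)$, and let $V=\frac12(1+U)$.

**Proposition 4.** *The function $\Phi=\Psi-\int\Psi\,d\nu$ satisfies*
$$
|\langle\Phi,V^n\Phi\rangle|\le C\theta^n. \tag{9}
$$
*It obeys the CLT for $(F,\nu)$ with variance $\sum_{n\ge1}\langle\Phi,V^n\Phi\rangle$.*

*Proof.* The operator $U$ preserves the subspace $L^2(h\,dx)$. Let $L$ be the adjoint of its restriction to this subspace, and put $M=\frac12(1+L)$. Then $LU=1$ and $hLv=P(hv)$, and $L$ is a contraction on $L^2$ and on $L^\infty$. If $v$ is Hölder on $I$ with $\int v\,d\nu=0$, then $hv\in B$, and Lemma 2 gives
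$$
\|M^nv\|_2^2\le\sup|v|\cdot|Q^n(hv)|_1\le C\theta^n\|v\|^2. \tag{10}
$$

*Decay.* By Lemma 3(ii) and (10),
$$
\langle\Phi,V^n\Phi\rangle=\langle U^k\Phi,V^nU^k\Phi\rangle=\langle M^nv_k,v_k\rangle+O(\theta^k)=O(C^k\theta^n+\theta^k).
$$
Taking $k=\lfloor cn\rfloor$ with $c$ small gives (9).

*CLT.* Put $d_k=v_{k+1}-Uv_k$, so that $\|d_k\|_2\le C\theta^k$. The series
$$
\chi_1=\sum_{k\ge0}(U^k\Phi-v_k),\qquad v=v_0+\sum_{k\ge0}d_k
$$
converge in $L^2(\nu)$ and $L^2(h\,dx)$ respectively. Telescoping gives $\Phi=v+(1-U)\chi_1$.

Since $M^nLd_k=LM^nv_{k+1}-M^nv_k$, estimate (10) gives
$$\|M^nLd_k\|_2\le C\min(\theta^k,C^k\theta^n).$$
This is summable over $n$ and $k$: use the second bound for $k\le cn$ and the first otherwise. So $\chi_2=\frac12\sum_{n\ge0}M^nLv$ converges, and $(1-L)\chi_2=Lv$. Setting $m=v+(1-U)\chi_2$, we obtain
$$
Lm=0,\qquad\Phi=m+(1-U)(\chi_1-\chi_2).
$$
Birkhoff sums of the last term are bounded in $L^2$. So by (L1), $\Phi$ satisfies the CLT with variance $\|m\|_2^2$.

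*The variance.* The functions $U^jm$ are orthogonal, so
$$\|m\|_2^2=\lim_{n\to\infty}\frac1n\Big\|\sum_{j<n}U^j\Phi\Big\|_2^2.$$
This limit is the Cesàro sum of the series $\|\Phi\|_2^2+2\sum_{j\ge1}\langle\Phi,U^j\Phi\rangle$, and hence also its Abel sum. For $0<t<1$ we have $1-tU=1+t-2tV$, so
$$
2\sum_{j\ge0}t^jU^j=\frac2{1+t}\sum_{n\ge0}\Big(\frac{2t}{1+t}\Big)^nV^n .
$$
Letting $t\uparrow1$ and using (9), we get
$$\|m\|_2^2=\sum_{n\ge0}\langle\Phi,V^n\Phi\rangle-\|\Phi\|_2^2=\sum_{n\ge1}\langle\Phi,V^n\Phi\rangle.\qquad∎$$

## 6. Proof of the theorem

Let $\psi$ induce $\Psi$. Then $\psi-\int\psi\,d\mu$ has Hölder norm at most $2H$ and induces the mean zero function
$$\widehat\Psi=\Psi-\frac{\int\Psi\,d\nu}{\bar\tau}\,\tau.$$
Apply Proposition 4 to $\widehat\Psi$ and to $\tau$, and then apply (L2). This gives
$$
\boxed{\ \sigma^2_\varepsilon(\psi)=\frac1{\bar\tau}\sum_{n\ge1}\langle\widehat\Psi,V^n\widehat\Psi\rangle\ } \tag{11}
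$$
Here $c\le\bar\tau\le C$ and the $n$th term is $O(\theta^n)$, uniformly for small $\varepsilon$.

**Part (a).** The series converges uniformly in $\varepsilon$. Expanding $V^n$ and $\widehat\Psi$, it therefore suffices to prove continuity at $\varepsilon=0$ of
$$\langle\Psi_1,U^j\Psi_2\rangle,\qquad j\ge0,\quad\Psi_1,\Psi_2\in\{1,\tau,\Psi\}.$$
By invariance and Lemma 3(i), this number is within $C\theta^k$ of
$$
\int_I\Psi_1(F^kx)\,\Psi_2(F^{k+j}x)\,h(x)\,dx .
$$
Fix $k$. For all but finitely many $x$, the points $x,F_0x,\dots,F_0^{k+j}x$ avoid $\Gamma$. At such $x$ the integrand is continuous at $\varepsilon=0$, by (G1) and Lemma 2.

The integrands are also bounded in $L^2(dx)$, because $|\Psi_i|\le Cr$, $h\le C$ and $\|r\|_4\le C$. They are therefore uniformly integrable, and the integral is continuous at $\varepsilon=0$. Letting $k\to\infty$ proves (a).

**Part (b).** Define $\widehat\Psi'$ from $\psi'$ in the same way, and put $D=\widehat\Psi-\widehat\Psi'$. Then $\|D\|_1\le2\bar\tau\delta$ by (G4), and $\|D\|_2\le C$ by (8). For $N\ge1$, write
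$$
\sum_{n=1}^NV^n=\sum_{j=0}^Nb_jU^j,\qquad\text{where}\quad 0\le b_j\le\sum_{n\ge j}2^{-n}\binom nj=2 .
$$
For $0\le j\le N$, invariance and (8) give
$$
\begin{aligned}
|\langle\widehat\Psi,U^j\widehat\Psi\rangle-\langle\widehat\Psi',U^j\widehat\Psi'\rangle|
&=|\langle D,U^j\widehat\Psi\rangle+\langle\widehat\Psi',U^jD\rangle|\\
&\le C\big\langle U^N|D|,\ U^{N+j}r+U^{N-j}r\big\rangle .
\end{aligned}
$$
Sum over $j$, and bound the terms of (11) with $n>N$ by (9). This gives
$$
|\sigma^2_\varepsilon(\psi)-\sigma^2_\varepsilon(\psi')|\le C\big\langle U^N|D|,\,r_{2N+1}\big\rangle+C\theta^N.
$$
Split the inner product according to whether $r_{2N+1}\le A(2N+1)$. By (6), it is at most $A(2N+1)\|D\|_1+Ce^{-N}\|D\|_2$. Hence
$$
|\sigma^2_\varepsilon(\psi)-\sigma^2_\varepsilon(\psi')|\le C(N\delta+\theta^N).
$$
If $\delta>0$, take $N=1+\lceil|\log\delta|/|\log\theta|\rceil$. If $\delta=0$, let $N\to\infty$. This proves (b). ∎

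**Remark.** The coordinates of §2 depend continuously on $\varepsilon$. A fixed observable in the original coordinates therefore becomes a family $\psi_\varepsilon$ with bounded Hölder norms and $\psi_\varepsilon\to\psi_0$ uniformly. By (b), $\sigma_\varepsilon^2(\psi_\varepsilon)-\sigma_\varepsilon^2(\psi_0)\to0$. So the theorem holds in the original coordinates as well.
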